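\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[trm]{Remark}

\begin{document}
\title{Maximal gonality on strata of differentials via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bud's theorem that the generic curve in a nonhyperelliptic component of a stratum of holomorphic abelian or quadratic differentials has maximal gonality. The proof is a first order computation at one smooth curve, which is bielliptic in the abelian case and hyperelliptic in the quadratic case. It treats all partitions directly, and uses neither singular curves nor induction on the genus.
\end{abstract}
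\maketitle

\section{Introduction}

We work over $\mathbb{C}$. Fix $g\geq 3$ and $k\in\{1,2\}$, and let $\mu=(m_1,\ldots,m_n)$ be a positive partition of $k(2g-2)$, that is, one with all $m_i\geq 1$. The associated stratum is
\[
\mathcal{H}^k_g(\mu)=\Big\{[C,x_1,\ldots,x_n]\in\mathcal{M}_{g,n}\ \Big|\ \sum_{i=1}^n m_ix_i=\mathrm{div}(\xi)\text{ for some }\xi\in H^0(C,\omega_C^k)\Big\},
\]
and $\mathcal{H}_g(\mu)$ stands for $\mathcal{H}^1_g(\mu)$. A point of the stratum determines $\xi$ up to a scalar. A component is \emph{hyperelliptic} if at each of its points $C$ has a hyperelliptic involution which multiplies $\xi$ by $(-1)^k$, see \cite[Definition 4.1]{CG}.

The gonality of a curve of genus $g$ is at most $\lfloor (g+3)/2\rfloor$. It fails to be maximal exactly when the curve has a map to $\mathbb{P}^1$ of degree $d\geq 1$ with $2d\leq g+1$. Our purpose is to give a simpler proof of the following two results of Bud \cite[Theorems 1.1 and 1.2]{Bud21}.

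\begin{trm}\label{abel}
Let $g\geq 3$ and let $\mu$ be a positive partition of $2g-2$. In every nonhyperelliptic component of $\mathcal{H}_g(\mu)$, the generic curve has maximal gonality.
\end{trm}

\begin{trm}\label{quad}
Let $g\geq 3$ and let $\mu$ be a positive partition of $4g-4$. In every nonhyperelliptic component of $\mathcal{H}^2_g(\mu)$, the generic curve has maximal gonality.
\end{trm}

In \cite{Bud21} these theorems are combined with a construction of Barros \cite{Bar} to show that many strata in low genus are uniruled. The proof given there reduces to partitions of length one and then raises the genus by attaching elliptic tails. It rests on admissible covers and on the description of the closures of strata in \cite{BCGGM1, BCGGM2}, and the induction has to carry bounds on the ramification of pencils at the marked point. A later paper \cite{Bud24} runs a similar induction with limit linear series. It also covers linear series of higher rank, which we do not consider.

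We argue inside $\mathcal{M}_{g,n}$. If the generic gonality on a component $Z$ is not maximal, then at \emph{every} point of $Z$ some pencil of small degree produces a nonzero conormal vector to $Z$. On a bielliptic or hyperelliptic curve this vector is anti-invariant under the involution, and a one-line computation then forces $\xi$ to be an eigenform. It therefore suffices to find in $Z$ one such curve on which $\xi$ is not an eigenform, and we write these curves down explicitly.

Several ingredients have earlier sources. Lemma \ref{conormal} is the Serre dual of the tangent space computation of Polishchuk \cite{Pol} and Schmitt \cite{Sch}; the latter credits Mondello with an approach by duality. The conormal vector attached to a pencil comes from the work of Arbarello and Cornalba on Petri's conjecture \cite{AC}. The idea that the direction in which a family leaves the hyperelliptic locus constrains its linear series is familiar from the theory of ribbons \cite{Fon, BE}. Finally, Gendron \cite{Gen} used the Pell--Abel equation to construct $k$-differentials with a single zero on hyperelliptic curves, and our examples solve a variant of that equation.

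We quote two facts about strata. Call a component of $\mathcal{H}^k_g(\mu)$ \emph{primitive} if $k=1$, or if $k=2$ and at none of its points is $\xi$ the square of a $1$-form.
\begin{enumerate}
\item[(A)] The stack $\mathcal{H}^k_g(\mu)$ is smooth. A primitive component has codimension $g-1$ in $\mathcal{M}_{g,n}$ if $k=1$, and codimension $g$ if $k=2$. The other components of $\mathcal{H}^2_g(\mu)$ occur when all $m_i$ are even, and they are the components of $\mathcal{H}_g(\mu/2)$. See \cite[Theorem 1.1 and Proposition 1.2]{Sch}.
\item[(B)] For $g\geq 4$, the stratum $\mathcal{H}_g(\mu)$ has one nonhyperelliptic component if some $m_i$ is odd. Otherwise it has two, distinguished by the parity of $h^0(C,\sum\frac{m_i}{2}x_i)$, see \cite[Theorem 1]{KZ}. For $g\geq 5$, the stratum $\mathcal{H}^2_g(\mu)$ has one primitive nonhyperelliptic component, see \cite[Theorem 1.1]{Lan}.
\end{enumerate}
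In (B), which the earlier proofs also use, components are counted up to relabelling zeros of equal order. This has no effect on gonality.

\section{Properties of conormal vectors}

In this section we tacitly pass to a finite \'etale cover of $\mathcal{M}_{g,n}$ which is a smooth variety carrying a universal curve. Put $X=x_1+\cdots+x_n$. The tangent and cotangent spaces at $[C,x_1,\ldots,x_n]$ are $H^1(C,T_C(-X))$ and $H^0(C,\omega_C^2(X))$, and they are paired by multiplication into $H^1(C,\omega_C)\cong\mathbb{C}$.

Let $Z$ be a smooth subvariety through this point. A tangent vector to $Z$ comes from a small disc $\Delta\to Z$ with coordinate $t$, and so from a family of pointed curves $\mathcal{C}\to\Delta$ with central fibre $C$. Cover $C$ by open subsets of $\mathcal{C}$ on which $\partial_t$ lifts to holomorphic vector fields $w_a$ tangent to the marked sections. The tangent vector is the class of the Kodaira--Spencer cocycle $v_{ab}=(w_a-w_b)|_C$. Thus $q\in H^0(C,\omega_C^2(X))$ is conormal to $Z$ if and only if $v_{ab}\cdot q$ has class zero in $H^1(C,\omega_C)$ for every such disc.

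At a point of $\mathcal{H}^k_g(\mu)$ we define
\[
\Phi\colon H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^2(X)),\qquad \Phi(\eta)=\eta\cdot d\log(\eta^k/\xi).
\]
If locally $\eta=e\,dz$ and $\xi=\phi\,dz^k$, this means $\Phi(\eta)=(ke'-e\phi'/\phi)\,dz^2$. Hence $\Phi$ is linear and has the stated target.

\begin{lm}\label{conormal}
At each point of a primitive component $Z$ of $\mathcal{H}^k_g(\mu)$, the conormal space to $Z$ is the image of $\Phi$.
\end{lm}

\begin{proof}
Take a disc in $Z$ as above, and extend $\xi$ to a relative $k$-differential on $\mathcal{C}$ vanishing to order $m_i$ along the $i$-th section. The flow of $w_a$ carries fibres to fibres and preserves the divisor of $\xi$. The Lie derivative of $\xi$ along $w_a$ is therefore $h_a\xi$ for a holomorphic function $h_a$. If locally $v_{ab}=v\,\partial_z$, then $h_a-h_b=v\phi'/\phi+kv'$ on $C$, and so
\[
v_{ab}\cdot\Phi(\eta)=k\,d(v_{ab}\cdot\eta)-(h_a\eta-h_b\eta).
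\]
The first term on the right has class zero, because $d\colon H^1(C,\mathcal{O}_C)\to H^1(C,\omega_C)$ vanishes on a compact Riemann surface. The second is a coboundary. Hence $\Phi(\eta)$ is conormal to $Z$.

A form $\eta\neq 0$ lies in $\ker\Phi$ exactly when $\eta^k/\xi$ is constant. So $\ker\Phi=\mathbb{C}\xi$ if $k=1$, and $\ker\Phi=0$ if $k=2$. By (A), the rank of $\Phi$ equals the codimension of $Z$.
\end{proof}

Pencils of small degree are a second source of conormal vectors.

\begin{lm}\label{pencil}
Let $Z\subseteq\mathcal{M}_{g,n}$ be smooth and irreducible, and suppose that its generic curve has gonality $d$ with $2d\leq g+1$. Then at every point of $Z$ there are a nonconstant meromorphic function $f$ on $C$ of degree at most $d$ and a $1$-form $\alpha\neq 0$ such that $\alpha$ and $f\alpha$ are holomorphic and $\alpha\cdot df$ is conormal to $Z$.
\end{lm}

\begin{proof}
On the curves of $Z$, consider triples $(A,V,s)$, where $(A,V)$ is a $g^1_d$, possibly with base points, and $s$ is a nonzero section of $\omega_C\otimes A^{-2}$ taken up to a scalar. For a basis $u_0,u_1$ of $V$, put
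\[
q=s\cdot(u_0\,du_1-u_1\,du_0)\in H^0(C,\omega_C^2)\setminus\{0\}.
\]
Then $q=\alpha\cdot df$ with $f=u_1/u_0$ and $\alpha=su_0^2$, and $f\alpha=su_0u_1$ is holomorphic. So we need, over each point of $Z$, a triple for which $q$ is conormal to $Z$.

The triples form a scheme that is proper over $Z$: it is closed in the fibre product of the relative scheme of $g^1_d$'s \cite[Chapter XXI]{ACG} with the relative symmetric product that records $\mathrm{div}(s)$. The line $\mathbb{C}q$ varies algebraically with the triple, and the conormal spaces form a subbundle of the cotangent bundle along $Z$. Hence the triples with $q$ conormal form a closed subset, whose image in $Z$ is closed. It is thus enough to treat a generic point of $Z$.

The scheme of degree $d$ maps from the curves of $Z$ to $\mathbb{P}^1$ dominates $Z$, so by generic smoothness it has a local analytic section near a generic point. At such a point we obtain a map $f\colon C\to\mathbb{P}^1$ of degree $d$ which extends to a map $F\colon\mathcal{C}\to\mathbb{P}^1$ over every small disc in $Z$. Let $(A,V)$ be the pencil of $f$. Then $f^*T_{\mathbb{P}^1}\cong A^2$, and the tangent map of $f$ is the section $u_0\,du_1-u_1\,du_0$ of $\omega_C\otimes A^2$. As $h^0(C,A^2)\geq 3$, Riemann--Roch gives
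\[
h^0(C,\omega_C\otimes A^{-2})\geq g+2-2d\geq 1.
\]
For any nonzero $s$ in this space, $v_{ab}\cdot q=s\cdot dF(w_a)|_C-s\cdot dF(w_b)|_C$ is a coboundary. Hence $q$ is conormal to $Z$.
\end{proof}

Comparing the two lemmas on a double cover gives our criterion.

\begin{prop}\label{criterion}
Let $Z$ be a primitive component of $\mathcal{H}^k_g(\mu)$. Suppose that at some point of $Z$ the curve $C$ has an involution $\sigma$ with $\sigma^*\xi\neq\pm\xi$, and that either
\begin{enumerate}
\item[(i)] $k=1$, $g\geq 4$ and $C/\sigma$ has genus $1$, or
\item[(ii)] $k=2$ and $C/\sigma$ has genus $0$.
\end{enumerate}
Then the generic curve of $Z$ has maximal gonality.
\end{prop}

\begin{proof}
Suppose not, and let $q=\alpha\cdot df\neq 0$ be the conormal vector that Lemma \ref{pencil} provides at the given point.

We first check that $\sigma^*f=f$, which is a case of the Castelnuovo--Severi inequality. The involution has $2g-2$ fixed points in case (i) and $2g+2$ in case (ii), so more than $g+1$ in both. Let $f_1$ be a M\"obius transform of $f$ which is finite at these points. Then $f_1-\sigma^*f_1$ vanishes at all of them and has at most $2\deg f\leq g+1$ poles, so it is zero.

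It follows that $\alpha+\sigma^*\alpha$ and $f(\alpha+\sigma^*\alpha)=f\alpha+\sigma^*(f\alpha)$ are invariant holomorphic $1$-forms. The space of such forms has dimension at most $1$ and $f$ is nonconstant, so $\alpha+\sigma^*\alpha=0$. Hence $\sigma^*q=-q$.

By Lemma \ref{conormal} we have $q=\Phi(\eta)$ for some $\eta$, and we may assume that $\sigma^*\eta=-\eta$. This is automatic in case (ii). In case (i) the anti-invariant forms make up a hyperplane not containing $\xi$, and we are free to change $\eta$ by a multiple of $\xi\in\ker\Phi$. Now
\[
0=q+\sigma^*q=\eta\cdot d\log\frac{\eta^k}{\xi}-\eta\cdot d\log\frac{\eta^k}{\sigma^*\xi}=\eta\cdot d\log\frac{\sigma^*\xi}{\xi}.
\]
Since $\eta\neq 0$, the function $\sigma^*\xi/\xi$ is constant. As $\sigma^2=\mathrm{id}$, it equals $\pm1$, a contradiction.
\end{proof}

\begin{rmk}
The anti-invariant holomorphic quadratic differentials form the conormal space to the locus where $\sigma$ deforms. The last step of the proof therefore says that $Z$ meets this bielliptic or hyperelliptic locus transversally at the given point.
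\end{rmk}

\section{Double covers in strata of differentials}

We now construct the points that Proposition \ref{criterion} asks for. In both cases we prescribe the norm $N$ of the differential on the quotient curve, and then choose the double cover to fit it.

\begin{prop}\label{bielliptic}
Let $g\geq 4$ and let $\mu$ be a positive partition of $2g-2$. There is a point of $\mathcal{H}_g(\mu)$ at which $C$ has an involution $\sigma$ with quotient of genus $1$ and with $\sigma^*\xi\neq\pm\xi$. If all $m_i$ are even, there are such points of both parities.
\end{prop}

\begin{proof}
Take distinct points $p_1,\ldots,p_n$ on an elliptic curve $E$, a line bundle $L$ with $L^2\cong\mathcal{O}_E(\sum m_ip_i)$, and a section $N$ of $L^2$ with divisor $\sum m_ip_i$. As $\deg L=g-1\geq 2$, some $P\in H^0(E,L)$ vanishes at none of the $p_i$. The pencil spanned by $P^2$ and $N$ has no base points, so after multiplying $P$ by a generic scalar the section $P^2-N$ has $2g-2$ simple zeros. The equation
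\[
y^2=P^2-N
\]
then defines, in the total space of $L$, a smooth double cover $C\to E$ of genus $g$ with involution $\sigma\colon y\mapsto -y$. If $dz$ is a nonzero holomorphic $1$-form on $E$, the holomorphic $1$-forms on $C$ are $(u+cy)\,dz/y$ with $u\in H^0(E,L)$ and $c\in\mathbb{C}$, and such a form has the same divisor as $u+cy$. Put
\[
\xi=(P+y)\,\frac{dz}{y}.
\]
Above $p_i$ there are two distinct points, with $y=\pm P$. Let $x_i$ be the one with $y=-P$. Then $P-y$ does not vanish at $x_i$, and $P+y$ does not vanish at $\sigma(x_i)$. From $(P+y)(P-y)=N$ we get $\mathrm{div}(\xi)=\sum m_ix_i$. This divisor is not $\sigma$-invariant, so $\sigma^*\xi\neq\pm\xi$.

Suppose that all $m_i$ are even. We may then take $L=\mathcal{O}_E(\sum\frac{m_i}{2}p_i)\otimes\epsilon$ for any line bundle $\epsilon$ with $\epsilon^2\cong\mathcal{O}_E$. Every holomorphic $1$-form on $C$ can be written uniquely as $c\,\xi+u\,dz/y$. It vanishes on $\sum\frac{m_i}{2}x_i$ if and only if $u$ vanishes on $\sum\frac{m_i}{2}p_i$. Hence
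\[
h^0\Big(C,\sum\tfrac{m_i}{2}x_i\Big)=h^0\Big(C,\omega_C\big(-\sum\tfrac{m_i}{2}x_i\big)\Big)=1+h^0(E,\epsilon),
\]
which is $2$ if $\epsilon$ is trivial and $1$ otherwise.
\end{proof}

\begin{prop}\label{hyperelliptic}
Let $g\geq 5$ and let $\mu$ be a positive partition of $4g-4$. Some primitive component of $\mathcal{H}^2_g(\mu)$ has a point at which $C$ has a hyperelliptic involution $\sigma$ with $\sigma^*\xi\neq\pm\xi$.
\end{prop}

\begin{proof}
Take distinct $p_1,\ldots,p_n\in\mathbb{C}^*$ and put $N=\prod(z-p_i)^{m_i}$. Let $P_0$ be the Taylor polynomial at $0$, through degree $2g-6$, of a branch of $\sqrt N$. For generic $c\in\mathbb{C}$ put $P=P_0+cz^{2g-6}$. Then $P(p_i)\neq 0$ for all $i$, and
\[
P^2-N=z^{2g-6}D
\]
for a polynomial $D$ of degree $2g+2$ with $D(p_i)\neq 0$ and $D(0)=2cP_0(0)\neq 0$.

The roots of $D$ are simple. Indeed, near a root $a$ choose the branch of $\sqrt N$ that takes the value $P(a)\neq 0$ at $a$. Then
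\[
D=(P+\sqrt N)(c-\psi),\qquad\text{where }\psi=(\sqrt N-P_0)/z^{2g-6}.
\]
The first factor is nonzero at $a$. The second has a simple zero there, because the algebraic function $\psi$ has finitely many critical values and $c$ is generic.

Let $C$ be the smooth hyperelliptic curve $y^2=D(z)$ of genus $g$, and put
\[
\xi=(P+z^{g-3}y)\,\frac{dz^2}{y^2}.
\]
The divisor of $dz^2/y^2$ is $2g-2$ times the sum of the two points at infinity. At each of them $P+z^{g-3}y$ has a pole of order exactly $2g-2$, since $\deg P\leq 2g-6$. Moreover $(P+z^{g-3}y)(P-z^{g-3}y)=N$. As in the previous proof, we get $\mathrm{div}(\xi)=\sum m_ix_i$, where $x_i$ is one of the two points above $p_i$, and so $\sigma^*\xi\neq\pm\xi$. Squares of holomorphic $1$-forms on $C$ are $\sigma$-invariant, so $\xi$ is not a square. By (A), its component is primitive.
\end{proof}

\section{Strata in low genus and the two theorems}

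In genus $3$ and $4$ the classification of components is not needed.

\begin{prop}\label{low}
Let $g\in\{3,4\}$. In every primitive nonhyperelliptic component $Z$ of $\mathcal{H}^k_g(\mu)$, the generic curve has maximal gonality.
\end{prop}

\begin{proof}
Suppose not. The maximal gonality is $3$, so the generic curve of $Z$, and hence every curve of $Z$, has a hyperelliptic involution $\sigma$. If $k=1$, then $\sigma^*\xi=-\xi$ everywhere and $Z$ is hyperelliptic, a contradiction.

If $k=2$, Proposition \ref{criterion} shows that $\sigma^*\xi=\pm\xi$ at every point of $Z$. The sign is constant on $Z$, and it is negative because $Z$ is not hyperelliptic. On a model $y^2=D(z)$ with $\deg D=2g+2$ we therefore have $\xi=R(z)\,dz^2/y$ with $\deg R\leq g-3$. Counting parameters gives $\dim Z\leq(2g-1)+(g-3)=3g-4$. But such a differential vanishes at all $2g+2$ Weierstrass points, so by (A) we have $\dim Z=2g-3+n\geq 4g-1$, again a contradiction.
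\end{proof}

\begin{proof}[Proof of Theorem \ref{abel}]
For $g=3$ apply Proposition \ref{low}. For $g\geq 4$, Propositions \ref{bielliptic} and \ref{criterion} give a component of $\mathcal{H}_g(\mu)$ whose generic curve has maximal gonality, and one of each parity when all $m_i$ are even. These components are not hyperelliptic, and by (B) there are no other nonhyperelliptic components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
A nonhyperelliptic component that is not primitive is a nonhyperelliptic component of $\mathcal{H}_g(\mu/2)$, so Theorem \ref{abel} applies to it. The primitive ones in genus $3$ and $4$ are covered by Proposition \ref{low}. For $g\geq 5$, Propositions \ref{hyperelliptic} and \ref{criterion} give a primitive component whose generic curve has maximal gonality. It is not hyperelliptic, and by (B) it is the only primitive nonhyperelliptic component.
\end{proof}

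\end{document}
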